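\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem*{notation}{Notation}

\newcommand{\Nats}{\mathbb{N}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Rcl}{R^{cl}}
\newcommand{\Rtop}{R^{top}}
\newcommand{\lU}{\mathsf{U}}
\newcommand{\lV}{\mathsf{V}}
\newcommand{\leads}{\mathrel{\rhd}}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\cq}{cq}

\begin{document}

\begin{abstract}
We determine the exponential growth rate of the closed ordinal Ramsey numbers below $\omega^\omega$. For each fixed $k\geq 3$ we show that $\Rcl(\omega^n+1,k)=\omega^{e}+1$, where $e$ equals $4^{(k-2)n}$ up to a factor polynomial in $n$.
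\end{abstract}

\title[The growth rate of closed ordinal Ramsey numbers]{The growth rate of the closed ordinal Ramsey numbers $\Rcl(\omega^n+1,k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A set of ordinals is a \emph{closed copy} of $\alpha$ if it has order type $\alpha$ and is closed in its supremum. For ordinals $\alpha,\beta$ and a positive integer $k$, the relation
\[
\beta\to_{cl}(\alpha,k)^2
\]
asserts that every graph on $\beta$ has an independent closed copy of $\alpha$ or a clique of size $k$. The least such $\beta$ is the \emph{closed ordinal Ramsey number} $\Rcl(\alpha,k)$. Asking instead for an independent set homeomorphic to $\alpha$ defines the topological Ramsey number $\Rtop(\alpha,k)$. Asking only for order type $\alpha$ defines the classical number $R(\alpha,k)$.

The classical numbers go back to Erd\H{o}s and Rado \cite{ErdRad} and are surveyed in \cite{HajLar}. Below $\omega^\omega$ they grow slowly: by a theorem of Erd\H{o}s and Milner \cite{ErdMil},
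\[
R(\omega^{n+1},k)\leq\omega^{1+n\lceil\log_2k\rceil}.
\]
Following work of Baumgartner \cite{Baum}, Caicedo and Hilton \cite{CH} began the study of the closed and topological numbers. Mermelstein found the values $\Rcl(\omega\cdot2,3)=\omega^3\cdot2$ \cite{Mer1} and $\Rcl(\omega^2,3)=\omega^6$ \cite{Mer2}. Further ordinals below $\omega^2$ are treated in \cite{KS} and \cite{DGKST}.

For higher powers of $\omega$ the published bounds are far apart. From above, Caicedo and Hilton proved $\Rcl(\omega^n+1,k)\leq\omega^{\omega^{k-2}\cdot n}+1$. From below, Mermelstein \cite{Mer2} obtained $\Rcl(\omega^n,3)\geq\omega^{5n-4}$. Duman, G\"on\"ul, Kaya, Saxena and Tamer \cite{DGKST} recently proved $\Rcl(\omega^n,3)>\omega^{R(n,3)-1}$, where the exponent has order $n^2/\log n$.

We show that the true exponent is exponential in $n$, and we find the base of the exponential for every $k$.

\begin{theorem}\label{main}
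Let $n,k\geq3$. Then $\Rcl(\omega^n+1,k)=\omega^{e(n,k)}+1$ for an integer $e(n,k)$, computable from $n$ and $k$, which satisfies
\[
\left\lfloor\frac{4^n}{128\,k^2\,n^{7/2}}\right\rfloor^{k-2}\ \leq\ e(n,k)\ \leq\ (6\cdot4^n)^{k-2}\,(3n)^{\lceil\log_2k\rceil}.
\]
In particular, $\lim_{n\to\infty}e(n,k)^{1/n}=4^{k-2}$ for every $k\geq 3$.
\end{theorem}

Thus requiring the independent set to be closed raises the exponent from at most about $n\lceil\log_2k\rceil$ to about $4^{(k-2)n}$. The same asymptotics follow for all $\alpha<\omega^\omega$, and for $\Rtop$ as well as $\Rcl$ (Corollary \ref{allOrdinals}). We do not determine the polynomial factor.

\subsection{Description of proof}
We view $\omega^N+1$ as the set of increasing sequences of natural numbers of length at most $N$. Every closed copy of $\omega^n+1$ contains an infinitely branching tree which occupies only $n+1$ lengths. Two branches of this tree can be interlaced in roughly $4^n$ ways, and both bounds come from this count.

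For the upper bound we make the graph canonical and select the $n+1$ lengths greedily. Each way of interlacing two sequences of different lengths rules out some candidates for the next length. Among those candidates the clique number drops by one, so every unit of $k$ costs a factor of about $4^n$. Pairs of equal length cost much less.

The main point of the paper is that these factors are really there. We define a relation $\leads$ on sequences with a rigidity property: in a clique, all members other than the shortest are interlaced with the shortest in the same way. Nevertheless, a Catalan number of the available interlacings satisfy $\leads$. We use the interlacing of a pair to record information about its two lengths, and we draw an edge only when the record is correct. Rigidity then turns a large clique into a configuration excluded by the following standard colouring.

\begin{lemma}\label{digits}
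Let $B\geq2$ and $r\geq1$. There is a colouring $\chi(i,j)$ of the pairs $i<j<B^r$ in $rB$ colours with the following property. There are no $j_0<\dots<j_{r+1}$ such that $\chi(j_s,j_t)$, for $s<t$, depends only on $s$.
\end{lemma}

\begin{proof}
Write numbers with $r$ digits in base $B$. Let $\chi(i,j)=(p,c)$, where $p\in\{1,\dots,r\}$ is the first position at which $i$ and $j$ differ, and $c$ is the digit of $j$ in that position. Suppose that $\chi(j_s,j_t)=(p_s,c_s)$ whenever $s<t\leq r+1$. For $s<r$, the numbers $j_{s+1}$ and $j_{s+2}$ agree in all positions up to and including $p_s$. Hence $p_0<p_1<\dots<p_r$, which is impossible.
\end{proof}

Several tools are borrowed. The tree structure on ordinals is the anti-tree of \cite{CH}. Passing to a closed subcopy on which the graph is canonical is the strategy of \cite{Mer1}, and part (1) of Lemma \ref{substitution} extends the common neighbour argument of \cite[Lemma 4.3]{Mer1}. Part (2) of that lemma is the doubling argument of \cite{ErdMil}. Graphs defined by interlacing originate with Specker \cite{Specker}, and canonization by interlacing is familiar from the classical theory (see \cite{HajLar}).

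\section{Preliminaries}

Fix an integer $N\geq1$. Let $T_N$ be the set of strictly increasing sequences of natural numbers of length at most $N$, including the empty sequence.

\begin{notation}
We identify a sequence $u=(u_1,\dots,u_{|u|})$ with its set of entries, and write $u\res i=(u_1,\dots,u_i)$. For sets $A,B\subseteq\Nats$, we write $A\ll B$ if every element of $A$ is less than every element of $B$. The \emph{cone} of $u$ consists of $u$ and all its extensions in $T_N$.
\end{notation}

Order $T_N$ by putting $u<v$ if $u$ properly extends $v$, or if $u_i<v_i$ at the first place where they differ. Every cone is an interval. If $|u|<N$, the cone of $u$ consists of the cones of its one-step extensions, arranged in type $\omega$, followed by $u$. By induction it has order type $\omega^{N-|u|}+1$. We may therefore \textbf{identify $T_N$ with $\omega^N+1$}. The Cantor--Bendixson rank of $u$ is then $N-|u|$.

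The points lying below a given cone form a finite union of cones, so they have a maximum if there are any. This gives the following description of limits.

\begin{observation}\label{limits}
A strictly increasing sequence $(y^j)_{j<\omega}$ in $T_N$ has supremum $u$ if and only if all but finitely many $y^j$ properly extend $u$ and $y^j_{|u|+1}\to\infty$.
\end{observation}

\subsection{Trees with prescribed lengths}

\begin{definition}
Let $D=\{d_0<\dots<d_n\}\subseteq\{0,\dots,N\}$. A \emph{$D$-tree} is a family $\{x^s:s\in\omega^{\leq n}\}\subseteq T_N$ such that
\begin{enumerate}[(T1)]
\item $|x^s|=d_{|s|}$;
\item $x^{s^\frown j}$ extends $x^s$;
\item the sets $B^{s^\frown j}=x^{s^\frown j}\setminus x^s$ satisfy $B^{s^\frown 0}\ll B^{s^\frown 1}\ll\cdots$, for each $s$ with $|s|<n$.
\end{enumerate}
We call $x^\emptyset$ the \emph{root}, the points $x^{s^\frown j}$ the \emph{children} of $x^s$, and the sets $B^s$ the \emph{blocks}. The tree is \emph{separated} if $B^s\ll B^t$ or $B^t\ll B^s$ for all distinct nonempty $s,t$.
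\end{definition}

Clearly $D$-trees exist for every nonempty $D$. By (T3), a point $x^s$ with $|s|<n$ has a child whose block lies above any prescribed number.

\begin{lemma}\label{trees}
Let $n\geq1$.
\begin{enumerate}
\item If $|D|=n+1$, then every $D$-tree is a closed copy of $\omega^n+1$.
\item Every closed copy of $\omega^n+1$ in $T_N$ contains a $D$-tree, for some $D$ with $|D|=n+1$.
\item Every $D$-tree contains a separated $D$-tree.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) and (2) by induction on $n$. When $n=1$, read ``a single point'' for ``a closed copy of $\omega^{n-1}+1$''.

(1) The subtree rooted at the $j$-th child of the root is a closed copy of $\omega^{n-1}+1$ inside the cone of that child. These cones are disjoint and increase with $j$. By Observation \ref{limits}, their supremum is the root.

(2) Let $X$ be the given copy and let $x=\max X$. Then $X\setminus\{x\}$ is the union of consecutive closed copies $X_j$, $j<\omega$, of $\omega^{n-1}+1$. Each $X_j$ contains a $D_j$-tree with $|D_j|=n$, whose root we call $y^j$. The sequence $(y^j)$ increases to $x$. By the pigeonhole principle and Observation \ref{limits}, we can pass to a subsequence on which $D_j$ is constant, each $y^j$ properly extends $x$, and the sets $y^j\setminus x$ are $\ll$-increasing. Together with $x$, the remaining trees form a $(\{|x|\}\cup D_j)$-tree.

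(3) Enumerate $\omega^{\leq n}$ in type $\omega$ so that $s^\frown j$ appears after $s$ and after $s^\frown j'$ for all $j'<j$. Keep the root. At the turn of $s^\frown j$, select a child of the point selected for $s$ whose block lies above all blocks selected so far.
\end{proof}

\section{Reducing to a canonical graph}

\begin{definition}
Two pairs $(u,v)$ and $(u',v')$ of elements of $T_N$ have the same \emph{pattern} if some increasing bijection from $u\cup v$ onto $u'\cup v'$ takes $u$ to $u'$ and $v$ to $v'$. We write $\pat(u,v)$ for the pattern of $(u,v)$. A graph on $T_N$ is \emph{canonical} if the adjacency of $u$ and $v$ depends only on $\pat(u,v)$. For such a graph we may speak of a pattern being an edge.
\end{definition}

There are finitely many patterns for each $N$. Unlike the canonical colourings of \cite{Mer1}, a canonical graph in our sense is completely described by finitely much data.

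\begin{prop}\label{canonization}
Suppose that some graph on $T_N$ has no clique of size $k$ and no independent closed copy of $\omega^n+1$. Then some canonical graph on $T_N$ has the same two properties.
\end{prop}

\begin{proof}
Let $G$ be the given graph. A pair $(u,v)$ is determined by its pattern and the set $u\cup v$. Applying Ramsey's theorem once for each pattern, we find an infinite $H\subseteq\Nats$ such that adjacency between sequences with entries in $H$ depends only on the pattern. Pull $G$ back along the increasing bijection $\Nats\to H$, applied entrywise. The resulting graph is canonical and has no clique of size $k$. The bijection carries $D$-trees to $D$-trees, so by Lemma \ref{trees} the new graph has no independent closed copy of $\omega^n+1$.
\end{proof}

Next we list the patterns which occur in a separated tree.

\begin{definition}\label{shapeDef}
A \emph{shape} is a pair $\sigma=(m,w)$, where $m\in\Nats$ and $w$ is a nonempty word with $a$ letters $\lU$ and $b\leq a$ letters $\lV$. Its \emph{height} is $m+a$. It is \emph{balanced} if $a=b$.

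Let $i=m+a$ and $d_0<\dots<d_i\leq N$. A \emph{realization} of $\sigma$ over $d_0,\dots,d_i$ is a pair $(u,v)$ obtained as follows.
\begin{itemize}
\item Choose finite intervals $I_0\ll I_1\ll\dots\ll I_{a+b}$ and a set $s\subseteq I_0$ of size $d_m$. We allow $I_0$ to be empty.
\item If the $t$-th letter of $w$ is the $l$-th occurrence of that letter, choose a subset of $I_t$ of size $d_{m+l}-d_{m+l-1}$. Call it a $\lU$-block or a $\lV$-block according to the letter.
\item Let $u$ be the union of $s$ and the $\lU$-blocks, and let $v$ be the union of $s$ and the $\lV$-blocks.
\end{itemize}
Thus $|u|=d_i$ and $|v|=d_{m+b}$. All realizations have the same pattern, which we denote by $\sigma[d_0,\dots,d_i]$.
\end{definition}

\begin{lemma}\label{shapesInTrees}
Let $X$ be a $D$-tree, where $D=\{d_0<\dots<d_n\}$.
\begin{enumerate}
\item Every shape of height $i\leq n$ has a realization over $d_0,\dots,d_i$ by two points of $X$.
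\item If $X$ is separated, then any two distinct points of $X$, suitably ordered, form such a realization.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $(m,w)$, start with $u=v=x^s$ for some $s$ of length $m$, and read $w$ from left to right. At a letter $\lU$, replace $u$ by a child whose block lies above all entries used so far. At a letter $\lV$, do the same to $v$.

(2) Let the points be $x^s$ and $x^t$, with $|s|\geq|t|$. Let $m$ be the length of the longest common initial segment of $s$ and $t$. Listing the subsequent blocks of the two points in increasing order gives $w$.
\end{proof}

\begin{definition}
Let $G$ be a canonical graph on $T_N$. A set $\{d_0<\dots<d_n\}\subseteq\{0,\dots,N\}$ is \emph{free} if $\sigma[d_0,\dots,d_i]$ is a non-edge for every shape $\sigma$ of height $i\leq n$.
\end{definition}

Lemmas \ref{trees} and \ref{shapesInTrees} together give the following.

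\begin{corollary}\label{freeSets}
Let $n\geq1$. A canonical graph on $T_N$ has an independent closed copy of $\omega^n+1$ if and only if it has a free set of size $n+1$. \qed
\end{corollary}

\section{Cliques and interlacing}

\subsection{Canonical graphs without large cliques}
In this subsection we fix $n\geq1$ and a canonical graph $G$ on $T_N$ whose cliques have bounded finite size.

\begin{notation}
For $E\subseteq\{d,\dots,N\}$, let $\cq_d(E)$ be the largest size of a clique whose members have lengths in $E$ and share their first $d$ entries. For nonempty $E\subseteq\{0,\dots,N\}$ put
\[
\kappa(E)=\cq_{\min E}(E),\qquad \lambda(E)=\max_{j\in E}\,\cq_{\min E}(\{j\}),
\]
and put $\kappa(\emptyset)=\lambda(\emptyset)=0$.
\end{notation}

The number $\cq_d(E)$ does not increase when $d$ grows or $E$ shrinks. Hence $\kappa$ and $\lambda$ are monotone under inclusion. Both are positive on nonempty sets.

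\begin{lemma}\label{substitution}
Let $\sigma$ be a shape of height $i$, and let $d_0<\dots<d_{i-1}$. Let $F\subseteq\{d_{i-1}+1,\dots,N\}$ be a nonempty set such that $\sigma[d_0,\dots,d_{i-1},j]$ is an edge for every $j\in F$.
\begin{enumerate}
\item If $\sigma$ is not balanced, then $\cq_{d_0}(F\cup\{d_0,\dots,d_{i-1}\})\geq\cq_{d_{i-1}}(F)+1$.
\item If $\sigma$ is balanced, then $\cq_{d_0}(\{j\})\geq2\cq_{d_{i-1}}(\{j\})$ for every $j\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K$ be a clique witnessing $\cq_{d_{i-1}}(F)$. For $x\in K$, let $x^*$ be the set of entries of $x$ after the first $d_{i-1}$. Carry out the construction of Definition \ref{shapeDef} with sufficiently long intervals, leaving out the last $\lU$-block. Since $\sigma$ is not balanced, the sizes of $s$ and of all the other blocks are determined by $d_0,\dots,d_{i-1}$. We obtain a point $v$ with $|v|\in\{d_0,\dots,d_{i-1}\}$, and a sequence $\xi$ of length $d_{i-1}$ consisting of $s$ and the earlier $\lU$-blocks.

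Let $\varphi$ be an increasing injection of $\bigcup_{x\in K}x^*$ into the interval reserved for the last $\lU$-block, and put
\[
K'=\{\xi\cup\varphi[x^*]:x\in K\}.
\]
Corresponding pairs from $K$ and $K'$ have the same pattern, so $K'$ is a clique of size $|K|$. For each $u\in K'$, the pair $(u,v)$ realizes $\sigma$ over $d_0,\dots,d_{i-1},|u|$, and is therefore an edge. So $K'\cup\{v\}$ is a clique of size $|K|+1$. Its members all extend $s$, and $|s|\geq d_0$.

(2) Let $K$ witness $\cq_{d_{i-1}}(\{j\})$. This time leave out both the last $\lU$-block and the last $\lV$-block. Transplant $K$, as above, into each of the two reserved intervals. This gives disjoint cliques $K'$ and $K''$ of size $|K|$, consisting of extensions of $s$ of length $j$. Every pair in $K'\times K''$ realizes $\sigma$ over $d_0,\dots,d_{i-1},j$, so $K'\cup K''$ is a clique.
\end{proof}

\begin{lemma}\label{greedy}
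Let $p\geq1$ and $q\geq0$ be integers. Suppose that $E\subseteq\{0,\dots,N\}$ has no free subset of size $n+1$, that $\kappa(E)\leq p$, and that $\lambda(E)<2^q$. Then
\[
|E|\leq g(p,q):=(6\cdot4^n)^{p-1}(3n)^q.
\]
\end{lemma}

\begin{proof}
We argue by induction on $p+q$. If $q=0$, then $E$ is empty. If $p=1$, then every nonempty subset of $E$ is free, so $|E|\leq n$. We may thus assume that $p\geq2$, $q\geq1$ and $E\neq\emptyset$.

Put $d_0=\min E$. At stage $i\geq1$, having chosen $d_0<\dots<d_{i-1}$, define for each shape $\sigma$ of height $i$
\[
F_\sigma=\{j\in E: j>d_{i-1}\text{ and }\sigma[d_0,\dots,d_{i-1},j]\text{ is an edge}\}.
\]
Let $d_i$ be the least element of $E$ above $d_{i-1}$ which lies in none of these sets, and stop if there is no such element. The chosen numbers form a free set, so the process stops at some stage $i\leq n$. At most $n$ elements of $E$ have then been chosen, and each of the others lies in one of the sets $F_\sigma$ defined along the way.

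If $\sigma$ is not balanced, then $\kappa(F_\sigma)\leq p-1$ by Lemma \ref{substitution}(1). So $|F_\sigma|\leq g(p-1,q)$ by the induction hypothesis. The word of an unbalanced shape with $a$ letters $\lU$ has length less than $2a$, so there are fewer than $4^a$ such words. The number of unbalanced shapes of height at most $n$ is therefore at most
\[
\sum_{a=1}^n(n-a+1)4^a\leq4^n\sum_{t\geq0}\frac{t+1}{4^t}<2\cdot4^n.
\]

Let $F_i$ be the union of the sets $F_\sigma$ over all balanced $\sigma$ of height $i$. By Lemma \ref{substitution}(2), every $j\in F_i$ satisfies
\[
\cq_{d_{i-1}}(\{j\})\leq\tfrac12\cq_{d_0}(\{j\})<2^{q-1}.
\]
Hence $\lambda(F_i)<2^{q-1}$, and $|F_i|\leq g(p,q-1)$ by the induction hypothesis.

Altogether,
\[
|E|\leq n+2\cdot4^n\,g(p-1,q)+n\,g(p,q-1),
\]
and each of the three terms is at most $g(p,q)/3$.
\end{proof}

\subsection{A rigid relation}
The cliques built in Lemma \ref{substitution}(1) consist of one short sequence and several longer ones which have not yet parted. We now define a relation whose cliques all look like this.

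\begin{definition}
Let $u,v\in T_N$ and $d=|v|$. We say that $u$ \emph{leads} $v$, and write $u\leads v$, if $|u|>d\geq1$ and
\begin{enumerate}[(L1)]
\item for each $i$ with $1\leq i<d$, either $u\res i=v\res i$ or $u_{i+1}<v_i$;
\item $u_d\leq v_d<u_{d+1}$.
\end{enumerate}
\end{definition}

Think of $u_i$ as the time at which $u$ takes its $i$-th step. Once the two sequences part, $u$ stays strictly ahead until $v$ draws level with its very last step.

\begin{lemma}\label{rigid}
If $x\leads y$, $x\leads z$ and $y\leads z$, then $x\res|z|=y\res|z|$.
\end{lemma}

\begin{proof}
Let $d=|z|$. Condition (L2) for the pairs $(y,z)$ and $(x,z)$ gives $y_d\leq z_d<x_{d+1}$. Since $1\leq d<|y|$, condition (L1) for $(x,y)$ applies with $i=d$. Its second alternative has just been excluded, so $x\res d=y\res d$.
\end{proof}

For $n\geq3$, let $W_n$ be the set of words with $n-1$ letters $\lU$ and $n-1$ letters $\lV$ in which every nonempty proper initial segment has more $\lU$'s than $\lV$'s. Deleting the first and last letters is a bijection from $W_n$ onto the Dyck words of length $2n-4$. Using $\binom{2r}{r}\geq4^r/(2\sqrt r)$ for $r\geq1$, we get
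\begin{equation}\label{catalan}
|W_n|=\frac1{n-1}\binom{2n-4}{n-2}\geq\frac{4^n}{32\,n^{3/2}}.
\end{equation}
For $D=\{d_0<\dots<d_n\}$ and $w\in W_n$, write $\pi(D,w)$ for the pattern $(0,w)[d_0,\dots,d_{n-1}]$.

\begin{lemma}\label{manyPatterns}
Let $n\geq3$ and $D=\{d_0<\dots<d_n\}\subseteq\{0,\dots,N\}$.
\begin{enumerate}
\item The patterns $\pi(D,w)$, for $w\in W_n$, are pairwise distinct.
\item For each $w\in W_n$, every $D$-tree contains points $u\leads v$ such that $|u|=d_n$, $|v|=d_{n-1}$ and $\pat(u\res|v|,v)=\pi(D,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $D$ tells us how to cut the two sequences into blocks, and the pattern tells us the order of these blocks. This recovers $w$.

(2) By Lemma \ref{shapesInTrees}(1), the tree contains a realization $(u,v)$ of the shape $(0,w\lU)$ over $d_0,\dots,d_n$. Put $d=|v|=d_{n-1}$. Then $(u\res d,v)$ realizes $(0,w)$, and it remains to check that $u\leads v$. The word $w$ ends in $\lV$, so $u_d<v_d<u_{d+1}$. This is (L2).

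For (L1), let $1\leq i<d$. If $i\leq d_0$, then $u\res i=v\res i$. Otherwise $v_i$ lies in the $l$-th $\lV$-block for some $l\leq n-1$, and $i\leq d_l$. If $l<n-1$, then at least $l+1$ of the $\lU$-blocks precede that block, by the definition of $W_n$. So $u_{i+1}\leq u_{d_{l+1}}<v_i$. If $l=n-1$, then $n-1$ of the $\lU$-blocks precede it, and $u_{i+1}\leq u_d<v_i$.
\end{proof}

\section{Proof of the theorem}

Fix $n,k\geq3$.

\begin{prop}\label{upperBound}
If $N=(6\cdot4^n)^{k-2}(3n)^{\lceil\log_2k\rceil}$, then $\omega^N+1\to_{cl}(\omega^n+1,k)^2$.
\end{prop}

\begin{proof}
Suppose not. By Proposition \ref{canonization} and Corollary \ref{freeSets}, some canonical graph on $T_N$ has no clique of size $k$ and no free set of size $n+1$. The set $E=\{0,\dots,N\}$ satisfies $\lambda(E)\leq\kappa(E)\leq k-1$. Lemma \ref{greedy}, with $p=k-1$ and $q=\lceil\log_2k\rceil$, gives $N+1=|E|\leq N$, a contradiction.
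\end{proof}

\begin{prop}\label{lowerBound}
Let $B=\lfloor4^n/(128\,k^2n^{7/2})\rfloor$ and suppose that $B\geq2$. If $N=B^{k-2}-1$, then $\omega^N+1\not\to_{cl}(\omega^n+1,k)^2$.
\end{prop}

\begin{proof}
Apply Lemma \ref{digits} with $r=k-2$. This gives a colouring $\chi$ of the pairs from $\{0,\dots,N\}$ with values in a set $C$ of size $(k-2)B$. We first find a function $h$ from the set of patterns to $C$ with the following property:
\begin{itemize}
\item[$(*)$] for every $D=\{d_0<\dots<d_n\}\subseteq\{0,\dots,N\}$ there is $w\in W_n$ such that $h(\pi(D,w))=\chi(d_{n-1},d_n)$.
\end{itemize}
Choose the values of $h$ independently and uniformly at random. By \eqref{catalan} and the choice of $B$,
\[
\frac{|W_n|}{|C|}\geq\frac{4^n}{32\,n^{3/2}\,kB}\geq4kn^2.
\]
So, by Lemma \ref{manyPatterns}(1), a given $D$ violates $(*)$ with probability
\[
(1-1/|C|)^{|W_n|}\leq\exp(-4kn^2).
\]
The number of sets $D$ is at most
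\[
(N+1)^{n+1}=B^{(k-2)(n+1)}\leq4^{2kn^2}<\exp(4kn^2).
\]
Hence some $h$ satisfies $(*)$, and we fix it.

Define a graph $G$ on $T_N$ as follows. Sequences of equal length are not adjacent. When $|u|>|v|$, the points $u$ and $v$ are adjacent if and only if
\[
u\leads v\qquad\text{and}\qquad h\bigl(\pat(u\res|v|,v)\bigr)=\chi(|v|,|u|).
\]

\medskip
\noindent\textbf{Claim 1.} $G$ has no clique of size $k$.

\begin{proof}
Suppose that $x^0,\dots,x^{k-1}$ form a clique, with lengths $j_0<\dots<j_{k-1}$. Then $x^t\leads x^s$ whenever $s<t$. By Lemma \ref{rigid}, for fixed $s$ the sequence $x^t\res j_s$ is the same for all $t>s$. Therefore
\[
\chi(j_s,j_t)=h\bigl(\pat(x^t\res j_s,x^s)\bigr)
\]
depends only on $s$. As $k=r+2$, this contradicts the choice of $\chi$.
\end{proof}

\noindent\textbf{Claim 2.} Every closed copy of $\omega^n+1$ in $T_N$ contains an edge of $G$.

\begin{proof}
By Lemma \ref{trees}(2), the copy contains a $D$-tree for some $D=\{d_0<\dots<d_n\}$. Take $w$ as in $(*)$, and then take $u,v$ in the tree as in Lemma \ref{manyPatterns}(2). We have $u\leads v$ and
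\[
h\bigl(\pat(u\res|v|,v)\bigr)=h(\pi(D,w))=\chi(d_{n-1},d_n)=\chi(|v|,|u|),
\]
so $u$ and $v$ are adjacent.
\end{proof}

The two claims show that $G$ witnesses the negative relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $e=e(n,k)$ be the least $N\geq1$ such that $\omega^N+1\to_{cl}(\omega^n+1,k)^2$. It exists and satisfies the upper bound by Proposition \ref{upperBound}. The lower bound $e\geq B^{k-2}$ follows from Proposition \ref{lowerBound} when $B\geq2$, and is trivial otherwise.

To see that $\Rcl(\omega^n+1,k)=\omega^e+1$, we must show that the relation fails for $\omega^e$. Note that $e\geq n\geq3$. The ordinal $\omega^e=T_e\setminus\{\emptyset\}$ is the disjoint union of the cones of the sequences of length one, each of type $\omega^{e-1}+1$. On each cone place a graph witnessing the minimality of $e$, and add no other edges. There is no clique of size $k$. A $D$-tree avoiding $\emptyset$ lies within one of these cones, so by Lemma \ref{trees} there is no independent closed copy of $\omega^n+1$.

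Finally, for each $N$ the canonical graphs on $T_N$ form a finite list. Whether such a graph has a clique of size $k$ can be tested on the sequences with entries below $kN$. Whether it has a free set of size $n+1$ is also a finite question. By Proposition \ref{canonization} and Corollary \ref{freeSets}, the relation $\omega^N+1\to_{cl}(\omega^n+1,k)^2$ is decidable, and so $e(n,k)$ is computable.
\end{proof}

\begin{corollary}\label{allOrdinals}
Let $n,k\geq3$ and $\omega^n<\alpha\leq\omega^{n+1}$. Let $e$ be the leading exponent in the Cantor normal form of either $\Rcl(\alpha,k)$ or $\Rtop(\alpha,k)$. Then $e$ is finite and
\[
\log_4e=(k-2)\bigl(n+O(\log n+\log k)\bigr),
\]
with an absolute implied constant.
\end{corollary}

\begin{proof}
Every set of ordinals homeomorphic to $\omega^n+1$ contains a closed copy of $\omega^n+1$ \cite[Corollary 2.17]{Hil}. Hence $\Rtop(\omega^n+1,k)=\Rcl(\omega^n+1,k)$. By monotonicity,
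\[
\omega^{e(n,k)}+1\leq\Rtop(\alpha,k)\leq\Rcl(\alpha,k)\leq\omega^{e(n+1,k)}+1.
\]
The estimate now follows from Theorem \ref{main} and the trivial bound $e\geq1$.
\end{proof}

\end{document}
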